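# Perimeters of percolation clusters of strongly correlated landscapes are not chordal Schramm-Loewner evolutions

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations have suggested that the complete perimeter of a percolating cluster on a Gaussian landscape with Hurst exponent $H\in[-1,0]$ converges to a Schramm-Loewner evolution (SLE), with a diffusivity $\kappa$ that falls from 6 to 4. We examine this proposal analytically. We prove that translation invariance excludes every $0<\kappa<6$, and that for $-3/4<H<0$ the correlations exclude $\kappa=6$ as well. The second result establishes the breakdown of ordinary percolation scaling on the whole interval predicted by the extended Harris criterion. It follows from a lower bound $2+H$ on a four-arm exponent of the continuum limit. The same bound shows that an SLE description restricted to the bulk requires $\kappa\le4\sqrt{(1+H)^2+3}-4(1+H)$, which is incompatible with the conjectured perimeter dimension $3/2-H/3$.

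## Introduction

Coastlines, equipotential lines and vorticity contours are all level lines of random surfaces. The simplest model of such a surface is a Gaussian landscape whose correlations decay as $|x|^{2H}$, with $H<0$. Weinrib's extended Harris criterion [1] predicts that its level sets behave like ordinary percolation for $H<-3/4$, and form new universality classes, with correlation length exponent $\nu=-1/H$, for $H>-3/4$. In the second regime the complete perimeter has been conjectured to have dimension $d_f=3/2-H/3$ [2].

The natural candidates for the continuum limit of these lines are the SLE curves [3]. Chordal $SLE_\kappa$ runs from $0$ to $\infty$ in the upper half-plane $\mathbb H$. It is generated by the Loewner equation driven by a Brownian motion of diffusivity $\kappa$, and its dimension is $\min(1+\kappa/8,2)$ [4]. Uncorrelated percolation on the triangular lattice gives $\kappa=6$ [5]. The Gaussian free field with tuned boundary heights gives $\kappa=4$ [6].

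Between these cases the evidence is numerical and conflicting. Following work on the accessible perimeter [7], de Castro *et al.* [8] concluded that the complete perimeter is chordal $SLE_\kappa$ for all $H\in[-1,0]$, with $\kappa<6$ as soon as $H>-1$. Bernard *et al.* [9] found instead that the contours of a random-phase field fail the SLE test. Javerzat *et al.* [10] later found signatures of conformal invariance in cluster connectivities. Rigorous work has bounded the one-arm and correlation length exponents [11,12], but to our knowledge it has not decided whether the lines are SLE.

Here we answer this question in the negative for $-3/4<H<0$. Theorem 1 excludes $\kappa<6$. It is a single-domain variant of the locality argument of Lawler, Schramm and Werner [13]. The main step is Theorem 2, a four-arm inequality for the continuum limit that needs no rate of convergence. From it we exclude $\kappa=6$ (Theorem 3) and bound $\kappa$ in the bulk (Theorem 4).

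The last step in the proof of Theorem 2 is the known argument behind $\nu\ge-1/H$ [12,14]. The new part is the passage from continuum arm probabilities to pivotal lattice sites. For independent percolation this is done by Kesten's gluing [15,16], and a transfer of this kind was recently announced for Voronoi percolation [17]. Both models have short-range dependence, whereas here adjacent scales stay correlated however large they are.

## Method

Let $-1<H<0$ and $s=1+H$. We use the Fourier-filtered landscape of Ref. [8] in infinite volume. This is the centred Gaussian field $h$ on $\mathbb Z^2$ with covariance

$$K(x)=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}|q|^{-2s}e^{iq\cdot x}\,dq .$$

Fix any level $u$. A site is black if $h\ge u$ and white otherwise. Black paths use nearest-neighbour steps, and white paths may also use diagonal steps. Iso-height lines are the corresponding interfaces on the dual lattice. They cross no monochromatic path, and each of their arcs is flanked by a black path and a white path.

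To obtain a chordal curve, keep the colours in the rows $x_2\ge1$, and colour row $0$ black for $x_1\le0$ and white for $x_1\ge1$. The interface starting between these half-lines is the complete perimeter of the black boundary cluster. Let $\gamma_N$ be this curve scaled by $1/N$. Convergence means convergence in law for the uniform spherical distance between curves, up to reparametrization.

The letters $c,C$ denote positive constants that may change from line to line. Standard facts on Gaussian measures are taken from Ref. [18].

### Decomposition of the landscape

Choose a smooth radial $\phi\ge0$, supported in the unit disc, with $\hat\phi\ge0$ and $\int_0^\infty t^{2s-1}\hat\phi(tq)^2dt=|q|^{-2s}$. For a white noise $W$ and a large power of two $\rho$, put

$$g(x)=\int_{t\ge\rho}\int_{\mathbb R^2}t^{H-3/2}\,\phi\Big(\frac{x-y}{t}\Big)\,W(dy,dt).\tag{1}$$

**Lemma 1.** *In law, $h=h_0+g$, where $h_0$ is an independent stationary Gaussian field. Its spectrum is bounded above and below by positive constants, and its covariance satisfies $\sum_x|x|^2K_0(x)^2<\infty$. Moreover, $K(x)\ge c(1+|x|)^{2H}$.*

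*Proof.* Subtracting the lattice spectrum of $g$ from $|q|^{-2s}$ leaves

$$S_0(q)=\int_0^\rho t^{2s-1}\hat\phi(tq)^2dt-\sum_{n\in\mathbb Z^2\setminus\{0\}}\int_\rho^\infty t^{2s-1}\hat\phi\big(t(q+2\pi n)\big)^2dt .$$

The first term is positive and increases with $\rho$, and the second tends to zero uniformly. So $S_0\ge c$ for large $\rho$. Also, $S_0$ is smooth on the closed square and even in each variable. Two integrations by parts in each variable give $|K_0(x)|\le C(1+|x_1|)^{-2}(1+|x_2|)^{-2}$, which proves the summability.

The covariance of $g$ is $\int_\rho^\infty t^{2H-1}(\phi*\phi)(x/t)\,dt$, a positive multiple of $|x|^{2H}$ for $|x|\ge2\rho$. Since $K_0=O(|x|^{-2})$, it remains to show that $K>0$ everywhere.

Let $\ell(x)$ be the Fourier coefficients of $-\ln|q|$. Green's identity on the square gives

$$4\pi^2|x|^2\ell(x)=\oint(1-\cos q\cdot x)\,\partial_n\ln|q|>0\qquad(x\ne0).$$

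Thus $\Lambda=-\ln|q|-\ell(0)$ and all its powers have nonnegative Fourier coefficients. The exponential series for $|q|^{-2s}=e^{2s\ell(0)}e^{2s\Lambda}$ converges in $L^1$, because $2s<2$. Hence $K(x)\ge2se^{2s\ell(0)}\ell(x)>0$ for $x\ne0$. ∎

We call the noise in the cone $t\ge|y|/100$ the *environment* $\omega$, and write $g^\omega$ for its contribution to Eq. 1. Only $t\ge|x|/101$ contributes at $x$, so $\operatorname{Var}g^\omega(x)\le C|x|^{2H}$. The remainder $g-g^\omega$ is independent of $\omega$. Its covariance is nonnegative and vanishes for $|x-y|>|x|/40$.

Next we replace $h_0$ by a Gaussian field $h_0'$ with covariance

$$K_0(x-y)\,\mathbf 1\{|x-y|\le\theta\max(|x|,|y|,r_0)\},$$

where $\theta\le1/40$. The squared Hilbert-Schmidt norm of the change is at most $C\theta^{-2}\sum_{|z|>\theta r_0}|z|^2K_0(z)^2$, which tends to zero as $r_0\to\infty$. For large $r_0$ the new covariance operator is therefore still bounded below by a fixed positive constant.

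Let $P'$ be the law of $h_0'+g$. The Feldman-Hájek product formula for Gaussian densities gives

$$dP'/dP\to1\quad\text{in }L^p(P)\text{ for every }p<\infty,\text{ as }r_0\to\infty.\tag{2}$$

Under $P'$ the landscape is $f+g^\omega$, where $f=h_0'+g-g^\omega$ is independent of $\omega$. For $|x|\ge|y|$ with $|x|$ large,

$$\operatorname{Cov}(f(x),f(y))\ge0,\quad\text{with equality if }|x-y|>|x|/40 .\tag{3}$$

Indeed, if $|x-y|>\theta|x|$, only $g-g^\omega$ contributes. Otherwise the covariance equals

$$K(x-y)-\operatorname{Cov}(g^\omega(x),g^\omega(y))\ge c(1+\theta|x|)^{2H}-C|x|^{2H},$$

which is nonnegative once $\theta$ is fixed small enough.

We define the cost of an event $A$ in a given environment by $V_\omega(A)=-\ln P'(A\mid\omega)$.

### Guided arms and gluing

Let $\Sigma_1,\dots,\Sigma_4$ be the open sectors of half-angle $\pi/16$ about the east, north, west and south half-axes. Colour $i$ is black for odd $i$ and white for even $i$.

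An *$i$-arm across $(r,R)$* is a path of colour $i$ from $|x|\le r$ to $|x|\ge R$ whose other sites lie between these circles. It is *guided* on a range of radii if its sites in that range lie in $\Sigma_i$. For integers $m>w\ge3$ we use three events.

- $B_a(w,m)$: for each $i$ there is an $i$-arm across $(2^a,2^{a+m+w})$, guided for $|x|\le2^{a+w}$ and for $|x|\ge2^{a+m}$.
- $E(a,b)$: for each $i$ there is an $i$-arm across $(2^a,2^{b+1})$, guided for $|x|\le2^{a+2}$ and for $|x|\ge2^{b-1}$.
- $J_i(b)$: a path of colour $i$ crosses $\Sigma_i$ from side to side within $1.1<2^{-b}|x|<1.9$.

Taking subpaths shows that

$$B_a(w,m)\subset E(a+k,\,a+k+m)\qquad(1\le k\le w-2).\tag{4}$$

Let $b_j=b_0+jm$, with $b_0$ large. Let $D$ be the event that $|h(0)-u|\le1$ and that, for each $i$, the first $2^{b_0+1}$ sites after the origin on half-axis $i$ have colour $i$. Set

$$A_n=D\cap\bigcap_{j=0}^{n-1}\Big(E(b_j,b_{j+1})\cap\bigcap_{i=1}^4J_i(b_j)\Big).$$

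Each transverse path joins two consecutive arms. On $A_n$, therefore, four paths of alternating colours lead from the neighbours of the origin to radius $2^{b_n+1}$, and they are guided for $|x|\ge2^{b_n-1}$.

The next lemma is a Gaussian version of Kesten's generalized FKG inequality [15], proved by Pitt's interpolation [19].

**Lemma 2.** *For almost every $\omega$, the cost $V_\omega(A_n)$ is at most the sum of the costs of the events that define $A_n$.*

*Proof.* Add the events in order of increasing radius. Let $G$ be the indicator of the next one, $J_i(b)$ or $E(b,b+m)$, and let $F$ be the indicator of all earlier ones. Then $F$ depends on sites with $|x|\le2^{b+1}+2$, and $G$ on sites with $|y|\ge2^b-2$.

By Eq. 3, such $x$ and $y$ can be correlated only if they are close together, with moduli in $(2^{b-1},2^{b+2})$. In this range both events involve only sites within distance 2 of the sectors, so $x$ and $y$ belong to the same sector. Hence $F$ is monotone in $f(x)$, and $G$ in $f(y)$, in the same direction.

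Smooth $F$ and $G$ by convolution. Put $f_\tau=\tau f+\sqrt{1-\tau^2}\tilde f$, with $\tilde f$ an independent copy of $f$. For fixed $\omega$,

$$\operatorname{Cov}(F,G)=\int_0^1\sum_{x,y}\operatorname{Cov}(f(x),f(y))\,\mathbb E\big[\partial_xF(f)\,\partial_yG(f_\tau)\big]\,d\tau\ge0 .$$

Remove the smoothing and iterate. ∎

### Changing the environment

Let $\omega_l$ be the layer $2^l\le t<2^{l+1}$ of the environment, and $g_l$ its contribution to Eq. 1. The layers are independent, and $g_l$ is supported in $|x|<2^{l+8}$. Define

$$X_l=2^{-lH}\|g_l(2^l\,\cdot)\|_{C^4},\qquad Y_a=\sum_l2^{H|l-a|}X_l .$$

The law of $X_l$ does not depend on $l$, and Fernique's theorem gives $\mathbb E\,e^{cX_l^2}\le2$.

**Lemma 3.** *Let $0<\varepsilon\le1$ and let $a<b$ be large. If $\omega$ and $\omega'$ agree on the layers $a\le l<b$, then*

$$V_\omega(E(a,b))\le(1+\varepsilon)V_{\omega'}(E(a,b))+\frac C\varepsilon\sum_{d\in\{a,b\}}\big(Y_d(\omega)^2+Y_d(\omega')^2\big).\tag{5}$$

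*For arbitrary $\omega$ and $\omega'$,*

$$V_\omega(J_i(b))\le2V_{\omega'}(J_i(b))+C\big(Y_b(\omega)^2+Y_b(\omega')^2\big).\tag{6}$$

*The constant $C$ does not depend on $r_0$.*

*Proof.* Let $\|\cdot\|_f$ be the Cameron-Martin norm of $f$. The Cameron-Martin formula and Hölder's inequality give

$$\Pr(f+\psi\in A)\ge\Pr(f\in A)^{1+\varepsilon}\,e^{-\|\psi\|_f^2/\varepsilon}.\tag{7}$$

We first show that a smooth $\psi$ supported in $2^{d-1}\le|x|\le2^{d+1}$, with $d$ large, satisfies

$$\|\psi\|_f\le C2^{-dH}M,\qquad M=\|\psi(2^d\,\cdot)\|_{C^4}.\tag{8}$$

Let $P_j$ be convolution with the probability density proportional to $\phi(\cdot/t)$, averaged uniformly over $t\in[2^j,2^{j+1}]$. The Fourier multiplier of $1-P_j$ lies between $0$ and $\min(1,C2^j|q|)$.

Start from $\psi_{d-10}=\psi$ and set $\psi_{j-1}=\psi_j-P_j\psi_j$ as long as $2^j\ge\rho$. All these functions are supported in $2^{d-2}\le|x|\le2^{d+2}$. Since $\int|q||\hat\psi|\,dq\le C2^{-d}M$, they satisfy $\|\psi_j\|_\infty\le C2^{j-d}M$, and so $\|\psi_j\|_{L^2}\le C2^jM$.

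Now $\psi$ is the sum of the terms $P_j\psi_j$ and a final remainder. The term $P_j\psi_j$ is produced by shifting $W$ by a constant multiple of $2^{-j}t^{-1/2-H}\psi_j(y)$ on $2^j\le t\le2^{j+1}$. This shift lies outside the environment cone and has $L^2$ norm at most $C2^{-jH}M$. The remainder has $\ell^2$ norm at most $CM$ and is produced by shifting $h_0'$. Summing over $j$ proves Eq. 8.

Take a smooth dyadic partition of unity $\chi_d$ subordinate to these annuli. Then $\chi_dg_l=0$ for $d>l+8$, and otherwise Eq. 8 gives $\|\chi_dg_l\|_f\le C2^{(l-d)H}X_l$.

Only $a-1\le d\le b+2$ matters for $E(a,b)$. For $l\notin[a,b)$, the sum of these bounds over $d$ is at most $C(2^{H|l-a|}+2^{H|l-b|})X_l$. For $J_i(b)$, the corresponding sum is at most $C2^{H|l-b|}X_l$ for every $l$. Sum over $l$ for both environments and apply Eq. 7. ∎

### From curves to arms

Let $z$ have dyadic coordinates and let $r$ be a power of two. Let $O_{w,m}(z,r)$ be the event that, for each $i$, a given family of curves contains an arc from $|x-z|<r$ to $|x-z|>2^{m+w}r$ inside the open set

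$$\{2^wr<|x-z|<2^mr\}\cup(z+\Sigma_i).$$

For $\gamma_N$ we require the disc $|x-z|\le2^{m+w+1}r$ to lie in $\mathbb H$.

This event is open, and every lattice arc is flanked by paths of both colours. Suppose that iso-height lines scaled by $1/N$ converge as $N$ runs through the powers of two. The portmanteau theorem and translation invariance then give

$$\liminf_{a\to\infty}P(B_a(w,m))\ge\Pr\big(\text{the limit is in }O_{w,m}(z,r)\big).\tag{9}$$

## Results and Discussion

We begin with the values of $\kappa$ proposed in Ref. [8].

**Theorem 1.** *For each $N$, let $\gamma_N$ be built from a translation-invariant random colouring of $\mathbb Z^2$. No subsequence of $\gamma_N$ converges to $SLE_\kappa$ with $0<\kappa<6$.*

*Proof.* Suppose that one does. Call a path in the rows $x_2\ge1$ with both ends in row 1 an *arch*.

First let $\kappa\le4$. With positive probability, SLE stays close to the polygon through $0,(-1,1),(-1,3),(1,3),(1,1)$ until it approaches the last point [20, Lemma 2.3]. Translate the flanking black path down by $2N$. With probability bounded below, there is then a black arch with feet near $-N$ and $N$.

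The left foot of this arch is attached to the black half-line, so the interface can escape only beneath the right foot. The limit therefore hits $[1/2,3/2]$ with positive probability. This is impossible for $\kappa\le4$ [21].

Now let $4<\kappa<6$. SLE is transient and hits both half-lines at arbitrarily late times [21]. So it has an arc between them that avoids $[-2,2]\times[0,2]$. Translating down by $N$ shows that, with probability tending to one, a black arch spans $[-3N/2,3N/2]$.

Fix $a\in(0,1)$ and temporarily colour the segment $(aN,N]$ of row 0 black. There are two cases.

- If this segment is connected to the black half-line, a black arch forces the original interface to touch $[aN,N]$.
- Otherwise its black cluster is confined beneath the spanning arch, and a white arch surrounds it. This forces the interface started at $N$ to touch $[0,aN]$.

Hitting a compact interval is a closed event. By translation invariance, the limit satisfies

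$$\Pr(SLE_\kappa\text{ hits }[a,1])+\Pr(SLE_\kappa\text{ hits }[-1,a-1])\ge1 .$$

The probability of missing $[a,1]$ is the regularized incomplete beta function $I_a(p,p')$, with $p=1-4/\kappa$ and $p'=8/\kappa-1$ [21, Lemma 6.6]. The inequality thus reads $I_a(p,p')\le I_a(p',p)$. Letting $a\to0$ gives $p\ge p'$, that is, $\kappa\ge6$. ∎

The colouring may depend on $N$, so periodic landscapes with $H=0$ are covered. There is no conflict with Ref. [6], where the prescribed boundary heights destroy translation invariance.

To treat $\kappa=6$ we must use the correlations.

**Theorem 2.** *Let $-1<H<0$, $u\in\mathbb R$ and $\alpha>0$. Suppose that for every $w\ge3$ there are arbitrarily large $m$ with*

$$\liminf_{a\to\infty}P(B_a(w,m))\ge2^{-\alpha m}.\tag{10}$$

*Then $\alpha\ge2+H$.*

The difficulty is that consecutive blocks $B_a$ may favour incompatible environments. We give each block the environment it favours, and switch between them at scales where these environments are nearly typical.

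*Proof.* **Step 1: transverse crossings.** Fix one pair $(w,m)$ satisfying Eq. 10, and let $r=2^b$. On $B_{b-3}(w,m)$, arm $i$ is guided between the radii $r/8$ and $r$. Rotated to point north and translated by $(3r/2,-r/2)$, it crosses $\Sigma_1$ within $1.1r<|x|<1.9r$.

By lattice symmetry and Eq. 2, $P'(J_i(b))\ge c$ for large $b$ and $r_0$. Some environment $\omega'$ therefore has both $V_{\omega'}(J_i(b))\le C$ and $Y_b(\omega')\le C$. Eq. 6 yields

$$V_\omega(J_i(b))\le C\big(1+Y_b(\omega)^2\big).\tag{11}$$

This constant is independent of the choices that follow.

Take $\varepsilon$ small, $w\ge\varepsilon^{-2}$, and $m\ge2w$ satisfying Eq. 10. Put $T=(\alpha m+1)\ln2$. By Eq. 2 and Hölder's inequality, we can choose $r_0$ and then $a_0$ so that

$$P'(A)\le2P(A)^{1-\varepsilon}\ \text{ for all }A,\qquad P'(B_a(w,m))\ge e^{-T}\ \text{ for all }a\ge a_0.\tag{12}$$

**Step 2: the favoured environments.** For $0\le j<n$, let $B^j=B_{a_0+jm}(w,m)$, and let $\mu_j$ be the law of $\omega$ given $B^j$ under $P'$. Its density is $e^{-V_\omega(B^j)}/P'(B^j)$. Writing $\operatorname{Ent}$ for entropy relative to the original law of $\omega$, we get

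$$\operatorname{Ent}(\mu_j)+\mathbb E_{\mu_j}V_\omega(B^j)=-\ln P'(B^j)\le T.\tag{13}$$

We use the variational inequality

$$\mathbb E_\mu\Phi\le\operatorname{Ent}(\mu)+\ln\mathbb E\,e^\Phi .\tag{14}$$

Apply it to $\Phi=\sum_{l\in S}(cX_l^2-\ln2)$ for arbitrary finite sets $S$. The layers are independent, so $\mathbb E\,e^\Phi\le1$. Hence

$$\mathbb E_{\mu_j}X_l^2\le C(1+e_{j,l}),\qquad e_{j,l}\ge0,\qquad\sum_le_{j,l}\le T.$$

Put $e_l=\sum_je_{j,l}$ and $y_b=1+\sum_l2^{H|l-b|}e_l$. Then $\sum_b(y_b-1)\le CnT$.

The integers $a_0+jm+k$, for $0\le j\le n$ and $1\le k\le w-2$, are distinct. Averaging over $k$, we find an offset such that the scales $b_j=a_0+jm+k$ satisfy

$$\sum_{j=0}^ny_{b_j}\le Cn(1+T/w).\tag{15}$$

**Step 3: splicing.** Sample independent environments $\omega^j\sim\mu_j$. Build $\omega$ by copying the layers $b_j\le l<b_{j+1}$ from $\omega^j$ and sampling all other layers afresh. Taking marginals decreases entropy, so the law $\mu$ of $\omega$ satisfies

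$$\operatorname{Ent}(\mu)\le\sum_j\operatorname{Ent}(\mu_j).$$

For $\omega$ and for every $\omega^j$ we have $\mathbb EX_l^2\le C(1+e_l)$. By Cauchy-Schwarz, $\mathbb EY_b^2\le Cy_b$. Eqs. 4 and 5 now give

$$\mathbb E_\mu V_\omega(E(b_j,b_{j+1}))\le(1+\varepsilon)\,\mathbb E_{\mu_j}V_\omega(B^j)+\frac C\varepsilon\,(y_{b_j}+y_{b_{j+1}}).$$

Similarly, Eq. 11 gives $\mathbb E_\mu V_\omega(J_i(b_j))\le Cy_{b_j}$.

The event $D$ involves a set of sites bounded independently of $n$, on which $f$ is nondegenerate. Its cost thus grows at most quadratically in $\sup|g^\omega|\le\sum_l2^{lH}X_l$. Each layer comes from a single sample, so $\mathbb E_\mu X_l^2\le C(1+T)$. Hence $\mathbb E_\mu V_\omega(D)=O(1)$ as $n\to\infty$.

Apply Eq. 14 with $\Phi=-V_\omega(A_n)$. Lemma 2 and Eqs. 13 and 15 give

$$\begin{aligned}-\ln P'(A_n)&\le\operatorname{Ent}(\mu)+\mathbb E_\mu V_\omega(A_n)\\&\le(1+\varepsilon)nT+\frac{Cn}\varepsilon\Big(1+\frac Tw\Big)+O(1)\\&\le(\alpha+C\varepsilon)\,nm\ln2+O(1).\end{aligned}$$

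Put $L=2^{b_n}$. By Eq. 12, for large $n$,

$$P(A_n)\ge L^{-\alpha-C\varepsilon},\tag{16}$$

where $C$ does not depend on $\varepsilon$.

**Step 4: counting pivotal sites.** Let $\mathcal C$ be the event that a black path crosses $Q=[-L,L]^2$ from left to right. Let $p_z$ be the conditional density of $h(z)$ at $u$, given all other heights, and put

$$\pi_z=\mathbb E\big[p_z\mathbf 1\{z\text{ is pivotal for }\mathcal C\}\big].$$

For $|z|\le L/10$, consider the translate of $A_n$ to $z$. Its black arms leave $Q$ through the left and right sides, and its white arms through the top and bottom. So $z$ is pivotal and $|h(z)-u|\le1$.

The conditional law of $h(z)$ is Gaussian with a fixed positive variance. Whatever its mean, it gives $[u-1,u+1]$ a mass of at most $C_\varepsilon p_z^{1-\varepsilon}$. Jensen's inequality gives $P(A_n)\le C_\varepsilon\pi_z^{1-\varepsilon}$. By Eq. 16, $\sum_z\pi_z\ge L^{2-\alpha-C\varepsilon}$ for large $n$.

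Let $\psi$ equal 1 on $Q$, vanish outside $2Q$, and have slope at most $1/L$. By Hölder's inequality, its Cameron-Martin norm for $h$ satisfies

$$\|\psi\|_h^2=\frac1{4\pi^2}\int|q|^{2s}|\hat\psi|^2dq\le C\|\psi\|_{\ell^2}^{2-2s}\|\nabla\psi\|_{\ell^2}^{2s}\le CL^{-2H}.$$

Russo's formula and the Cameron-Martin formula give

$$\sum_{z\in Q}\pi_z=\frac d{d\lambda}P(h+\lambda\psi\in\mathcal C)\Big|_{\lambda=0}\le\|\psi\|_h\le CL^{-H}.$$

Letting $n\to\infty$ and then $\varepsilon\to0$ yields $2-\alpha\le-H$. ∎

**Theorem 3.** *If $-3/4<H<0$, there is no level $u$ at which $\gamma_N$ converges to $SLE_6$.*

*Proof.* Fix $w$, and take $z=(0,1)$, $R=1/16$ and $r=2^{-m-w}R$. We claim that

$$\Pr\big(SLE_6\in O_{w,m}(z,r)\big)\ge2^{-(5/4+o(1))m}\qquad(m\to\infty).\tag{17}$$

If $\gamma_N$ converged to $SLE_6$, then Eqs. 9 and 17 and Theorem 2 would give $5/4\ge2+H$, a contradiction.

To prove Eq. 17 we use critical independent percolation on a fine triangular lattice, whose interface converges to $SLE_6$ [5]. Consider the two zones

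$$r/2\le|x-z|\le2^{w+1}r,\qquad2^{m-1}r\le|x-z|\le2R.$$

We ask for four connected sets $G_i$ of colour $i$, with indices taken modulo 4, that have the following properties.

- For each zone, $G_i$ contains a circuit in the quadrant between the half-axes $i$ and $i+1$ at $z$. The circuit surrounds all points of that zone and quadrant at angular distance at least $\pi/32$ from the axes.
- An arm of $G_i$ running between the zones joins its two circuits.
- $G_1$ is joined to $G_3$ through the central disc, and $G_3$ is joined to the black half-line. Both $G_2$ and $G_4$ are joined to the white half-line. The connections to the boundary stay outside radius $2R$.

Apart from the four long arms, these are crossings of finitely many shapes at the scales $r$ and $R$, and the shapes do not depend on $m$. Arms can be given prescribed landing areas at constant cost. They can also be extended along such shapes at constant cost, by the RSW and generalized FKG inequalities [15]. The probability is therefore at least $c_w$ times the alternating four-arm probability between the zones. As the mesh vanishes, the latter is $2^{-(5/4+o(1))m}$ [16].

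The interface separates the black boundary cluster from the white one. It therefore crosses the annulus through the channel between $G_{i-1}$ and $G_i$, for each $i$. It cannot enter the circuits, so in both zones this crossing stays within angle $\pi/32$ of half-axis $i$. The existence of such crossings is a closed event contained in $O_{w,m}(z,r)$, so the bound passes to $SLE_6$. ∎

Theorems 1 and 3 exclude every $\kappa\in(0,6]$ when $-3/4<H<0$.

Values $\kappa>6$ are excluded by the usual locality argument [13], as soon as convergence is also required of the interface aimed at the boundary point $1$. The two lattice curves coincide until they leave the disc of radius $1/2$. However, aiming $SLE_\kappa$ at $1$ adds a drift proportional to $\kappa-6$ to its driving function [22].

One could still hope that the lines are $SLE_\kappa$ away from the boundary, with the measured $\kappa$. We express this through *2-SLE$_\kappa$*: a pair of curves joining four boundary points of a domain, each of which is a chordal $SLE_\kappa$ given the other. This is the law of two remaining strands in a partially explored conformal loop ensemble, given how they are linked [23].

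**Theorem 4.** *Let $-1<H<0$ and $4<\kappa<8$. For each $N$, select two arcs of iso-height lines at level $u$ by any rule, and scale them by $1/N$. Suppose they converge to a pair that, with positive probability, is a 2-SLE$_\kappa$ in a possibly random simply connected domain bounded by a curve. Then*

$$\kappa\le\kappa_*(H)=4\sqrt{(1+H)^2+3}-4(1+H).\tag{18}$$

*Proof.* Put $\alpha_\kappa=(12-\kappa)(4+\kappa)/(8\kappa)$, and number the four ends counterclockwise. We use three known facts.

(i) Grow any end up to a stopping time. If the four tips lie on the boundary of one component, the remaining curves form a 2-SLE$_\kappa$ in it [23,24].

(ii) Each end is a hypergeometric SLE. Its law is locally equivalent to that of chordal $SLE_\kappa$ until it reaches or cuts off another marked point [24]. With positive probability it therefore stays near any prescribed simple path until it approaches the endpoint. If that path ends on a boundary arc adjacent to the tip, the curve can be made to hit the boundary there [20, Lemmas 2.3 and 2.5]. We call this steering.

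(iii) Suppose that both boundary arcs between ends 2 and 4 have harmonic measure $1/2$ from $z$. Ends 1 and 3 can be grown together so that this remains true while the conformal radius at $z$ is multiplied by $e^{-t}$. The process survives to time $t$ with probability at least $ce^{-\alpha_\kappa t}$. Given survival, the remainder is a 2-SLE$_\kappa$ whose marked points, seen from $z$, are described by two angles $Z(t)\in(0,\pi)^2$. The conditional density of $Z(t)$ converges to a probability density [24, Sections 4–6].

Choose a dyadic point $z$ and a power of two $R$ such that the domain contains the disc $|x-z|\le2R$ with positive probability. Fix $w$, and put $R'=2^{-w}R$ and $r=2^{-m}R'$.

First steer each end $i$ into this disc and along $z+\Sigma_i$ to radius $R'/2$. Then steer it across the next quadrant, within $R'/4<|x-z|<R'$, until it hits the trace of end $i+1$. The component of $z$ now lies inside radius $R'$ and carries all four tips, so later growth cannot spoil the outer guiding.

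Next steer end 1 or end 3 towards $z$ until the condition in (iii) holds. This is possible because the harmonic measure of the arc containing that end varies continuously and tends to one as the tip approaches $z$. All of this has positive probability and does not depend on $m$.

Let $F_t$ map the unit disc conformally onto the domain at time $t$ in (iii), with $F_t(0)=z$. By Koebe's distortion theorem there is an absolute $\delta>0$ such that $F_t(\xi)-z$ equals $F_t'(0)\xi$ within one percent for $|\xi|\le\delta$. Run (iii) until $\delta|F_t'(0)|=2^{w+1}r$, so that $t=m\ln2+O(1)$.

In the unit disc, steer the four ends along disjoint paths that enter $|\xi|\le\delta$ radially and continue to radius $2^{-w-3}\delta$. Choose their directions so that $F_t$ sends path $i$ well inside $z+\Sigma_i$. The cyclic order permits this, and finitely many choices of paths cover all values of $\arg F_t'(0)$. The success probability is thus bounded below by a positive function of $Z(t)$ that does not depend on $m$.

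On success, the four initial segments realize $O_{w,m}(z,r)$. By (iii) and Fatou's lemma, this event has probability at least $c_w2^{-\alpha_\kappa m}$ for large $m$. Eq. 9 and Theorem 2 give $\alpha_\kappa\ge2+H$. This is the inequality $\kappa^2+8(1+H)\kappa\le48$, which is Eq. 18. ∎

The bound has no fitted parameter, yet $\kappa_*(-3/4)=6$ and $\kappa_*(0)=4$ are exactly the percolation and free-field values.

Through $d_f=1+\kappa/8$, the conjecture $d_f=3/2-H/3$ corresponds to $\kappa=4-8H/3$. This is the chord joining those two points. Since $\kappa_*$ is strictly convex, the chord violates Eq. 18 at every $H\in(-3/4,0)$. The conjectured dimension and a bulk SLE description therefore cannot both hold.

The fit of Ref. [8] also exceeds the bound. At $H=-0.4$, for example, it gives $\kappa\approx5.11$, whereas $\kappa_*\approx4.93$. The linear growth of the variance of the driving function seen there is expected of any scale-invariant limit, so it does not by itself distinguish SLE from other curves.

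## Conclusion

For $-3/4<H<0$, the complete perimeter of the Fourier-filtered landscape does not converge to chordal $SLE_\kappa$ for any $\kappa\in(0,6]$, and locality rules out a conformally invariant limit with $\kappa>6$. In particular, the landscape leaves the percolation universality class throughout the range predicted by the extended Harris criterion. For $H\le-3/4$ only $\kappa=6$ remains possible, so the chordal diffusivity cannot vary continuously with $H$ in the way proposed.

We have not proved that a continuum limit exists, nor that it is $SLE_6$ for $H<-3/4$. Weaker forms of conformal invariance in the bulk also remain possible. The heuristic relations $\nu=-1/H$ and $1/\nu=2-\alpha$ suggest that Theorem 2 is sharp for $H>-3/4$. If so, $\kappa_*(H)$ is the only diffusivity that a bulk SLE description could have.

## References

1. A. Weinrib, *Phys. Rev. B* **29**, 387 (1984).
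2. K. J. Schrenk *et al.*, *Phys. Rev. E* **88**, 052102 (2013).
3. O. Schramm, *Israel J. Math.* **118**, 221 (2000).
4. V. Beffara, *Ann. Probab.* **36**, 1421 (2008).
5. S. Smirnov, *C. R. Acad. Sci. Paris I* **333**, 239 (2001); F. Camia and C. M. Newman, *Probab. Theory Relat. Fields* **139**, 473 (2007).
6. O. Schramm and S. Sheffield, *Acta Math.* **202**, 21 (2009).
7. N. Posé, K. J. Schrenk, N. A. M. Araújo and H. J. Herrmann, arXiv:1508.07942.
8. C. P. de Castro, M. Luković, G. Pompanin, R. F. S. Andrade and H. J. Herrmann, arXiv:1712.03115.
9. D. Bernard, G. Boffetta, A. Celani and G. Falkovich, *Nat. Phys.* **2**, 124 (2006).
10. N. Javerzat, S. Grijalva, A. Rosso and R. Santachiara, *SciPost Phys.* **9**, 050 (2020).
11. V. Dewan and S. Muirhead, arXiv:2102.12123.
12. S. Muirhead and F. Severo, arXiv:2206.10723.
13. G. F. Lawler, O. Schramm and W. Werner, *Acta Math.* **187**, 237 (2001).
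14. J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, *Phys. Rev. Lett.* **57**, 2999 (1986).
15. H. Kesten, *Commun. Math. Phys.* **109**, 109 (1987); P. Nolin, *Electron. J. Probab.* **13**, 1562 (2008), Section 4.
16. S. Smirnov and W. Werner, *Math. Res. Lett.* **8**, 729 (2001).
17. OpenAI, *A pivotal amplitude for Voronoi percolation from Cardy's formula*, preprint, github.com/openai/math (2026).
18. V. I. Bogachev, *Gaussian Measures* (AMS, 1998).
19. L. D. Pitt, *Ann. Probab.* **10**, 496 (1982).
20. J. Miller and H. Wu, *Probab. Theory Relat. Fields* **167**, 45 (2017); arXiv:1303.4725.
21. S. Rohde and O. Schramm, *Ann. Math.* **161**, 883 (2005).
22. O. Schramm and D. B. Wilson, *New York J. Math.* **11**, 659 (2005).
23. V. Ambrosio, J. Miller and Y. Yuan, arXiv:2503.08958.
24. D. Zhan, *Two-curve Green's function for 2-SLE: the interior case*, arXiv:1806.09663.
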